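\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{The Entropy of NS Fivebranes at Large Volume\\ {\it or}\\ How Tightly Little Strings Coil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading correction to the Hagedorn entropy of Little String Theory in a large box. The known correction, proportional to $V\log E$, refers to a uniform horizon. We let the horizon vary along the fivebranes, compute the resulting entropy functional with coefficients exact in $\alpha'$, and maximize it. We assume that the functional is local at long distances, that the theory has an ordinary low energy phase at the Hagedorn temperature, and that no unknown phase has more entropy. In a box of side $L$ the uniform horizon then dominates only for $E\gtrsim L^7\log L$. Well below this energy, and in particular in the thermodynamic limit, the energy collects in one ball of radius $R\propto(E/\log E)^{1/7}$, and the correction is proportional to $-E^{5/7}(\log E)^{2/7}$. We find both coefficients and the profile of the ball. The functional also selects the string tension $1/2\pi N\alpha'$, and it identifies a class of self-attracting random walks with the same thermodynamics.
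\end{abstract}

\section{Introduction}

Little String Theory (LST) is the theory that remains on $N\ge2$ coincident NS fivebranes when the asymptotic string coupling is sent to zero \cite{lst}. It has no gravity, yet its density of states grows like that of a string. The main evidence comes from its holographic description by a linear dilaton throat \cite{abks,chs}. There a state of large energy density is a black fivebrane \cite{ms} with
\beq
S=\beta_HE,\qquad \beta_H=\frac1{T_H}=2\pi\ell,\qquad \ell=\sqrt{N\alpha'} .
\eeq

The classical temperature does not depend on the energy, so the thermodynamics is decided by corrections. Berkooz and Rozali \cite{br}, and Harmark and Obers \cite{ho1}, argued that the first string loop adds a term proportional to $V\log E$, where $V$ is the volume of the fivebranes. Berkooz and Rozali assumed the sign that gives a positive specific heat. To explain the factor of $V$ they proposed that little strings attract themselves and coil up. Kutasov and Sahakyan \cite{ks} then computed the torus amplitude and found the opposite sign,
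\beq\label{KS}
S=\beta_HE-aV\log E+\dots,\qquad a>0 .
\eeq
Rangamani suggested that the negative specific heat signals a Gregory-Laflamme instability \cite{rang}. Aharony, Giveon and Kutasov interpreted the logarithm as a potential for a normalizable mode, and argued against a Hagedorn phase transition \cite{agk}. Harmark and Obers found a type IIA phase of lower free energy \cite{ho2}. Barb\'on, Fuertes and Rabinovici analyzed the radiation in the throat \cite{bfr}.

To our knowledge (\ref{KS}) is still the best available formula at high energies. It describes states that are translation invariant along the branes. However, a uniform state with negative specific heat cannot maximize the entropy in a large box. This leaves open what the entropy of LST is, and what its typical states look like.

In this paper we answer both questions for LST on a cubic torus of volume $V=L^5$. Let $E$ be the energy in excess of that of the low energy phase at $T_H$, and let $s_0$ be the entropy density of that phase. For $E\to\infty$ with $L^5\lesssim E\ll L^7\log L$, in units of $T_H$, we find
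\beq\label{main}
S=s_0V+\beta_HE-C\,(\beta_H^5b)^{2/7}(\beta_HE)^{5/7}\,[1+o(1)],
\eeq
where
\beq\label{constants}
b=B+\frac27\,a\log(\beta_HE),\qquad
C=\frac{28\pi^2}{15}\left(\frac{3j_1^2}{32\pi^4}\right)^{5/7}\simeq1.104 .
\eeq
Here $j_1\simeq4.4934$ is the first positive zero of $J_{3/2}$, and $a$ is given for all $N$ in (\ref{aN}). The constant $B$ depends on the low energy phase, and it drops out of the leading asymptotics. The excess energy sits in a single ball of radius
\beq\label{radius}
R=\left(\frac{3j_1^2}{32\pi^4}\,\frac{\beta_H^3E}{b}\right)^{1/7}.
\eeq
These states have more entropy than the uniform fivebrane, by an extensive amount. Equations (\ref{KS}) and (\ref{main}) turn out to be two limits of one formula, (\ref{prop}) below.

The argument has three parts, of different status. The entropy functional at high density is derived in string perturbation theory. Its continuation to the strongly coupled edge of the ball rests on three qualitative assumptions, listed in section 6.1. Given the functional, the maximization is a mathematical statement, which we prove.

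Section 2 recalls how a free long string is distributed in space. Section 3 reviews the two homogeneous phases of the fivebranes. In section 4 we compute the entropy of a slowly varying horizon, using an exact solution in which the cigar is tilted relative to the throat. Section 5 locates the linear instability of the uniform horizon. In section 6 we find the dominant states and compare them with a random walk model. The appendix contains two checks.

Several related ideas should be credited. Finite lumps of a hot phase, dual to localized black holes, are the plasma balls of \cite{amw}; see \cite{hoyos} for recent work on holographic bubbles. Those lumps have a fixed interior density and are held together by surface tension, and ours have neither property. A gradient term like ours occurs for black branes in many dimensions \cite{est}. The balance between a Dirichlet eigenvalue and a volume, which produces the exponent $5/7$, is due to Donsker and Varadhan \cite{dv}, and its logarithmic variant appears in \cite{bk}. What is new here is that LST realizes this balance, with coefficients that can be computed.

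\section{Free Long Strings in Space}

Consider a free closed superstring with slope $\alpha'_{\rm eff}$ and light cone central charge $c=\frac32\hat c$. Its Hagedorn temperature obeys $\beta_H^2=\pi^2\hat c\,\alpha'_{\rm eff}$. As stressed in \cite{br}, matching this to the fivebranes fixes only a product. It allows both the fractional string of \cite{mal}, with $(\hat c,\alpha'_{\rm eff})=(4,N\alpha')$, and the model $(\hat c,\alpha'_{\rm eff})=(4N,\alpha')$ suggested by Matrix theory.

The two models differ in how a long string spreads. Near $T_H$ this is governed by the mode that winds the Euclidean time circle \cite{aw,hp}, whose mass is
\beq\label{thermal}
m_\beta^2=\frac{\beta^2-\beta_H^2}{(2\pi\alpha'_{\rm eff})^2}\simeq\frac{\beta-\beta_H}{K_{\rm free}},
\qquad K_{\rm free}=\frac{2\pi^2\alpha'^{\,2}_{\rm eff}}{\beta_H}.
\eeq
A string of energy $E$ is therefore a random walk with heat kernel $\exp(EK_{\rm free}\nabla^2)$, and its size grows as $E^{1/2}$. Forcing it into a given energy density profile $\eps(x)$ lowers its entropy by the Donsker-Varadhan functional
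\beq\label{DV}
K_{\rm free}\int d^5x\,(\nabla\sqrt\eps\,)^2 .
\eeq
The entropy cost of a non-uniform profile thus measures the string tension. We next ask what this cost is for the fivebranes.

\section{The Homogeneous Phases}

In the string frame the Euclidean black fivebrane is
\beq\label{cigar}
ds^2=\ell^2\left(dr^2+\tanh^2r\,d\tau^2+d\Omega_3^2\right)+dx_i^2,\qquad
e^{-2\phi}=e^{-2\phi_0}\cosh^2r,
\eeq
with $\tau\sim\tau+2\pi$ and $N$ units of $H$ flux on the sphere. It is an exact background, the product of the supersymmetric cigar at level $N$ \cite{witten}, the supersymmetric $SU(2)_N$ model and $\mathbb R^5$. Its energy density is proportional to $e^{-2\phi_0}$, so the loop expansion is an expansion in the inverse energy density. Far from the tip the dilaton is $\phi=-z/\ell$, where $z$ is proper distance along the throat. In this coordinate the tip is at
\beq\label{tip}
z_0=\frac\ell2\log\eps+{\rm const}.
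\eeq

The theory also has a low energy phase, connected to its infrared limit. We call it the cold phase, and denote its energy density, entropy density and pressure at $T_H$ by $\eps_0$, $s_0$ and $P_0$. For type IIA at large $N$ it is known in supergravity \cite{ho2}. It consists of black M5-branes localized on the eleventh circle, with $P_0$ of order $N^3T_H^6$. Its specific heat is finite and positive up to $1.177\,T_H$, and at $T_H$ it has lower free energy than (\ref{cigar}).

From now on $\eps$ is the energy density in excess of $\eps_0$, and $E=\int d^5x\,\eps$. We define the entropy deficit $\Delta$ by
\beq
S=s_0V+\beta_HE-\Delta .
\eeq
For a homogeneous state $\Delta=VW(\eps)$, where
\beq\label{Wdef}
W(\eps)=\beta_H\eps-\left[s(\eps_0+\eps)-s_0\right]
\eeq
and $s$ is the entropy density of the most entropic homogeneous branch. The cold phase sits at $W(0)=0$. The classical black fivebrane has the constant value $W=\beta_HP_0$.

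\section{The Entropy of a Non-uniform Horizon}

\subsection{Scaling of the Terms}

The parameter $\phi_0$ corresponds to a normalizable massless mode on the cigar \cite{ks,agk}. Apart from its phase, which we hold constant, it is the only such mode (see the appendix). Integrating out the massive modes therefore gives a derivative expansion for the field
\beq
\chi(x)=\sqrt{\eps(x)}\propto e^{-\phi_0(x)} .
\eeq

A constant shift of the dilaton rescales the genus $g$ term as $\chi^{2-2g}$. At tree level the action is thus homogeneous of degree two in $\chi$, to all orders in $\alpha'$. Up to total derivatives, rotation invariance leaves one term with two derivatives. Hence
\beq\label{tree}
I_{\rm tree}=\beta E-S=\int d^5x\left[K(\nabla\chi)^2+(\beta-\beta_H)\chi^2\right]+\dots,
\eeq
with a single unknown constant $K$. We count $\beta-\beta_H$ as two derivatives, so redefining $\chi$ by derivative terms affects only the omitted orders.

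At one loop the leading term has no derivatives. It is the only term in this expansion that can compete with (\ref{tree}), and it does so when the gradients are of order $\eps^{-1/2}$. We compute the two terms in turn.

\subsection{The Tilted Cigar}

For $\beta>\beta_H$ the action (\ref{tree}) has solutions $\chi\propto e^{m_\beta x}$, with $Km_\beta^2=\beta-\beta_H$. We can find $K$ by constructing them exactly.

Keep the $SU(2)_N$ factor, but take the cigar to have level $k>N$. Its asymptotic circumference is $\beta=2\pi\sqrt{k\alpha'}$. Give one of the five flat directions, $y$, a linear dilaton of slope $\sin\theta/\ell$. The total central charge is
\beq
\left(3+\frac6k\right)+\left(\frac92-\frac6N\right)+\left(\frac{15}2+\frac{6\sin^2\theta}N\right).
\eeq
This equals 15 when
\beq
\cos\theta=\sqrt{N/k}=\beta_H/\beta .
\eeq
The product of these superconformal theories is then an exact classical solution.

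Let $\rho$ be proper distance from the tip. At large $\rho$ the dilaton is $-(\rho\cos\theta+y\sin\theta)/\ell$, up to a constant. In the rotated coordinates
\beq
z=\rho\cos\theta+y\sin\theta,\qquad x=y\cos\theta-\rho\sin\theta,
\eeq
this is the usual throat, $\phi=-z/\ell$, with $x$ along the fivebranes. At fixed $x$ the deviation from the throat decays as $\exp(-2z\cos^2\theta/\ell)$. For $\theta<\pi/4$ this is faster than $e^{-z/\ell}$, so the deviation is normalizable. We have therefore found a configuration of the same theory, with no sources, at inverse temperature $\beta$.

The tip $\rho=0$ lies along the line $z=x\tan\theta$. By (\ref{tip}) this means $\chi\propto e^{m_\beta x}$, with
\beq\label{mexact}
m_\beta^2=\frac{\tan^2\theta}{\ell^2}=\frac{\beta^2-\beta_H^2}{(2\pi N\alpha')^2}.
\eeq
Expanding near $\beta_H$ gives
\beq\label{K}
K=\pi\ell^3=\frac{\beta_H^3}{8\pi^2},
\eeq
with no $\alpha'$ corrections. The appendix obtains the same value from the supergravity action.

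Equation (\ref{mexact}) is the free string formula (\ref{thermal}) with $\alpha'_{\rm eff}=N\alpha'$, and it holds at finite $\beta-\beta_H$. Likewise the gradient term in (\ref{tree}) is (\ref{DV}). Among the models of section 2, the classical horizon therefore selects the one with $\hat c=4$ and tension $1/2\pi N\alpha'$. The model with $\hat c=4N$ would give a value of $K$ smaller by $N^2$.

\subsection{The One-loop Term}

Here we follow \cite{ks,bfr}. The torus amplitude depends on $\phi_0$ only through the length of the throat, which we cut off at $z=z_c$. The throat holds a gas of strings with pressure $p$ in six spatial dimensions, and contributes $-\beta p\,V(z_c-z_0)$ to the action. The cutoff term is the same for all states, and it cancels in $W$. Using (\ref{tip}),
\beq\label{Wlarge}
W(\eps)=B+a\log(\beta_H^6\eps)+\dots,\qquad a=\frac12\,\beta_H\,\ell\,p .
\eeq
The constant $B$ is $\beta_HP_0$ plus a one-loop correction.

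We will need the value of $a$. The seven dimensional masses in the throat are $M=\sqrt{n^2+4N\nu}/\ell$, where $n=1,\dots,N-1$ is the dimension of the $SU(2)$ primary and $\nu\ge0$ is the oscillator level. There are $d_n(\nu)^2$ such states, half of them fermions, where
\beq
\sum_\nu d_n(\nu)q^\nu=16\prod_{m\ge1}\left(\frac{1+q^m}{1-q^m}\right)^8\;\sum_{i\in\mathbb Z}(n+2Ni)\,q^{i(n+Ni)} .
\eeq
Averaged over a boson and a fermion, the pressure per state is
\beq
2\sum_{w=1,3,\dots}\left(\frac{M}{2\pi\beta w}\right)^{7/2}K_{7/2}(w\beta M).
\eeq
The Bessel function is elementary. With $X=2\pi w\sqrt{n^2+4N\nu}$ we obtain
\beq\label{aN}
a=\frac{T_H^5}{32\pi^4}\sum_{n=1}^{N-1}\sum_{\nu\ge0}\sum_{w=1,3,\dots}
\frac{d_n(\nu)^2}{w^7}\left(X^3+6X^2+15X+15\right)e^{-X}.
\eeq
Every term is positive. The degeneracy grows as $\exp(4\pi\sqrt{(2-1/N)\nu})$ while the Boltzmann factor falls as $\exp(-4\pi\sqrt{N\nu})$, so the sum converges for $N\ge2$.

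At large $N$ only $\nu=0$ survives, up to exponentially small terms, and $d_n(0)=16n$. The first three values of $n$ give\footnote{This is $9.68\times10^{-6}\,\ell^{-5}$, whereas eq.~(3.24) of \cite{ks} quotes $4.08\times10^{-4}\,\ell^{-5}$. In the arXiv version of that paper a factor $2\pi$ is lost from the exponent between (3.20) and (3.21), and the overall normalization is twice that of the ideal gas. Our expression agrees with eq.~(3.8) of \cite{bfr}. The sign found in \cite{ks} is unaffected.}
\beq\label{ainf}
a\simeq\frac{8}{\pi^4}\,(1.1096+0.0437+0.0005)\,T_H^5\simeq0.0948\,T_H^5 .
\eeq

Combining the two terms, the deficit at high density is
\beq\label{high}
\Delta=\int d^5x\left[K(\nabla\sqrt\eps\,)^2+B+a\log(\beta_H^6\eps)\right].
\eeq
Further loops change the coefficients by terms of order $1/\eps$, possibly times logarithms.

\section{Another Look at the Negative Specific Heat}

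Perturb the uniform state by $\delta\eps\propto\cos qx$, which conserves the energy. To second order (\ref{high}) changes by
\beq
\int d^5x\left(\frac{Kq^2}{4\eps}-\frac{a}{2\eps^2}\right)\delta\eps^2 .
\eeq
The entropy increases when $q<q_c$, where
\beq\label{GL}
q_c^2=\frac{2a}{K\eps}=\frac{16\pi^2aT_H^3}{\eps}.
\eeq
This is the threshold of the instability anticipated in \cite{rang}. Its scaling with $\eps$ agrees with the estimate of the Jeans length in \cite{bfr}. Since $q_c\ell\to0$ at high density, the derivative expansion is reliable.

On the torus the uniform state is thus locally unstable for
\beq\label{spinodal}
\beta_H^3E<4aL^7 .
\eeq
The mechanism is simple. Energy can be moved from one region to another at no classical cost other than the gradient term. Where the horizon recedes, it uncovers more of the throat for the gas to fill. The logarithm is concave, so the gain there exceeds the loss where the horizon advances. We now follow this process to its end.

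\section{The Coiled States}

\subsection{General Considerations}

The instability drives part of space to low density, where (\ref{high}) fails. We make three assumptions about the theory beyond that formula.

\begin{enumerate}
\item The cold phase exists at $T_H$, has finite specific heat, and has lower free energy than any other homogeneous state. For type IIA at large $N$ this is the result of \cite{ho2} recalled in section 3. Otherwise it is a hypothesis.
\item The entropy is a local functional of the energy density over distances much larger than $\ell$. In particular, an interface with the cold phase has a finite cost per unit area.
\item No branch of high density states, unrelated to the black fivebrane, has more entropy. This is also implicit in identifying $T_H$ as the Hagedorn temperature.
\end{enumerate}

Set $T_H=1$. We encode these assumptions in the functional
\beq\label{functional}
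\Delta[\eps]=\int_{T^5}d^5x\left[\kappa(\eps)(\nabla\eps)^2+W(\eps)\right],\qquad\int_{T^5}d^5x\,\eps=E,
\eeq
defined on Lipschitz profiles. At large $\eps$, section 4 gives
\beq\label{condA}
4\eps\kappa=K+O(\eps^{-1/2}),\qquad W=B+a\log\eps+O(\eps^{-1/2}).
\eeq
At other densities we require only that $\kappa$ and $W$ be non-negative and locally bounded, with
\beq\label{condB}
W(0)=0,\qquad W(\eps)\ge\frac{c_0\,\eps^2}{1+\eps^2}\quad{\rm for}\ \eps\ge0,
\eeq
for some $c_0>0$. This last condition expresses the first assumption. The answer will not depend on any other feature of $\kappa$ and $W$. We return to the terms omitted from (\ref{functional}) in section 6.4.

\subsection{Reduction to a Choice of Shape}

For an open set $\Omega\subset T^5$, let $|\Omega|$ be its volume and $\lambda(\Omega)$ its lowest Dirichlet eigenvalue. The whole torus is allowed, and has $\lambda=0$. Define
\beq
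\eps_*=\max\left(E/V,\;E^{2/7}\right),\qquad\Lambda=\log\eps_*,\qquad b=B+a\Lambda,
\eeq
and
\beq\label{shape}
\cM=\inf_\Omega\Big[KE\,\lambda(\Omega)+b\,|\Omega|\Big].
\eeq

\medskip\noindent
{\bf Proposition.} {\it Assume (\ref{condA}) and (\ref{condB}) with $a>0$, and fix $\bar\eps>0$. As $E\to\infty$, uniformly for $L\ge1$ and $E\ge\bar\eps V$,}
\beq\label{prop}
\inf_\eps\Delta[\eps]=\cM\left[1+O\!\left(\frac{\log\Lambda}{\Lambda}\right)\right].
\eeq

We first estimate $\cM$, and then bound $\Delta$ from each side.

\paragraph{The size of $\cM$.}
Let $\omega=8\pi^2/15$ be the volume of the unit ball in $\mathbb R^5$. Its lowest eigenvalue is $j_1^2$. We claim that on the torus
\beq\label{FK}
\lambda(\Omega)\ge j_1^2\left(\frac{\omega}{|\Omega|}\right)^{2/5}-\frac{5\pi^2}{L^2}.
\eeq
To see this, take a Dirichlet trial function $\psi$ on $\Omega$ and multiply it by $f_y=\prod_i|\sin(\pi(x_i-y_i)/L)|$. Averaging over $y$ gives $\langle f_y\nabla f_y\rangle=0$ and $\langle(\nabla f_y)^2\rangle=(5\pi^2/L^2)\langle f_y^2\rangle$. So for some $y$ the Rayleigh quotient of $f_y\psi$ exceeds that of $\psi$ by at most $5\pi^2/L^2$. The function $f_y\psi$ vanishes on the faces of a cube. Cutting the torus along these faces turns $\Omega$ into a subset of $\mathbb R^5$ of the same volume. The Faber-Krahn inequality, which says that the ball minimizes $\lambda$ at fixed volume in $\mathbb R^5$, then gives (\ref{FK}).

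Now let $v=E/\eps_*=\min(V,E^{5/7})$. There are positive constants $c_1,c_2$ such that
\beq\label{size}
c_1v\le\cM\le c_2\,b\,v .
\eeq
For the upper bound, use the whole torus if $v=V$, and otherwise a ball of radius $\frac12E^{1/7}$. For the lower bound, fix a small $\delta>0$. If $|\Omega|\ge\delta v$, the volume term in (\ref{shape}) suffices. If not, (\ref{FK}) and $v\le V$ give $\lambda\ge{\rm const}\cdot v^{-2/5}$, and $Ev^{-2/5}\ge v$.

\paragraph{The lower bound.}
Consider any profile with $\Delta\le2\cM$, since for the others there is nothing to prove. Introduce a threshold and the part of the profile above it,
\beq
h=\frac{\eps_*}{\Lambda^3},\qquad\Omega=\{\eps>h\},\qquad\psi=\sqrt\eps-\sqrt h\ \ {\rm on}\ \Omega,
\eeq
with $\psi=0$ elsewhere. On $\Omega$ we may use (\ref{condA}), which gives $W\ge b-O(\log\Lambda)$. Outside $\Omega$ the integrand is non-negative. Hence
\beq\label{lower}
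\Delta\ge\left[1-O\!\left(\frac{\log\Lambda}\Lambda\right)\right]\left[K\int(\nabla\psi)^2+b|\Omega|\right].
\eeq

It remains to show that $\psi^2$ carries almost all the energy. Write $\eps_+=\max(\eps,0)$ and $E_<=\int\min(\eps_+,h)$. Where $0<\eps\le1$ we have $W\ge c_0\eps^2/2$. By the Cauchy-Schwarz inequality, this region contributes at most $(2V\Delta/c_0)^{1/2}$ to $E_<$. Where $\eps>1$ we have $W\ge c_0/2$. This region has volume at most $2\Delta/c_0$, and contributes at most $2h\Delta/c_0$. By (\ref{size}), $\Delta=O(\Lambda E/\eps_*)$, and by hypothesis $V\le E/\bar\eps$. Therefore
\beq
E_</E=O\big(\sqrt{\Lambda/\eps_*}\big)+O(\Lambda^{-2})=O(\Lambda^{-2}).
\eeq
Since $\sqrt{\eps_+}=\psi+\min(\sqrt{\eps_+},\sqrt h)$ and $\int\eps_+\ge E$, the triangle inequality in $L^2$ gives
\beq
\|\psi\|_2\ge\sqrt E-\sqrt{E_<}=\sqrt E\,\left[1-O(1/\Lambda)\right].
\eeq
Inserting $\int(\nabla\psi)^2\ge\lambda(\Omega)\|\psi\|_2^2$ in (\ref{lower}) proves the lower bound.

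\paragraph{The upper bound.}
Choose $\Omega$ that attains (\ref{shape}) to within a factor $1+1/\Lambda$. Approximating from inside, we may take it to be smooth or the whole torus. By (\ref{size}), $|\Omega|=O(v)$. Let $u\ge0$ be its normalized ground state, and take $\eps=Eu^2$.

The potential vanishes outside $\Omega$. Inside we use $W\le{\rm const}+a\log(1+\eps)$, together with $\log(1+\eps)\le\log(1+H)+\eps/H$ at $H=\Lambda\eps_*$. This gives
\beq
\int W\le\left[b+O(\log\Lambda)\right]|\Omega|+\frac{av}{\Lambda},
\eeq
and the last term is $O(\cM/\Lambda)$.

The gradient term is $E\int4\eps\kappa\,(\nabla u)^2$. The coefficient $4\eps\kappa$ is bounded everywhere, and equals $K+O(h^{-1/2})$ where $\eps>h$. The remaining region is $u\le u_0=\sqrt{h/E}$. Multiplying the eigenvalue equation by $\min(u,u_0)$ and integrating,
\beq
\int_{u\le u_0}(\nabla u)^2=\lambda\int u\min(u,u_0)\le\lambda\,u_0\,|\Omega|^{1/2}=\lambda\cdot O(\Lambda^{-3/2}).
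\eeq
The gradient term is thus $KE\lambda\,[1+O(\Lambda^{-3/2})]$. This completes the proof of (\ref{prop}).

\medskip
The same proof applies when $a=0$, provided $W\le B$, which then replaces the estimate of $\int W$ above. This is the case of classical type IIA supergravity. There $W\le B=\beta_HP_0$ because the smeared branch (\ref{cigar}) is available at every density.

\subsection{The Dominant Shape}

We restore $\beta_H$ and evaluate (\ref{shape}) in its two limits.

\paragraph{Large boxes.}
A ball of radius $R$ costs $KEj_1^2/R^2+b\,\omega R^5$. This is smallest at
\beq\label{ball}
R^7=\frac{2j_1^2KE}{5\omega b},\qquad{\rm with\ value}\qquad\cM_0=\frac72\,\omega\,b\,R^5 .
\eeq
If $R\le L/2$ the ball fits in the torus, so $\cM\le\cM_0$. On the other hand (\ref{FK}) gives $\cM\ge\cM_0-5\pi^2KE/L^2$. Therefore
\beq
\cM=\cM_0\left[1+O(R^2/L^2)\right].
\eeq
In this regime $\Lambda=\frac27\log(\beta_HE)+O(\log\log\beta_HE)$. Substituting (\ref{K}) yields (\ref{main})--(\ref{radius}).

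The ball is also the only way to approach this value. Let $R/L\to0$ and suppose that $\Delta=\cM_0[1+o(1)]$. Then every step of the lower bound is asymptotically saturated. The set $\{\eps>h\}$ has volume $\omega R^5[1+o(1)]$, and once cut open it saturates the Faber-Krahn inequality. The stability theorem of \cite{bdv} bounds the relative excess of $\lambda$ below by a constant times the square of the relative volume by which a set differs from the nearest ball of equal volume. So $\{\eps>h\}$ differs from a single ball by a volume $o(R^5)$.

Now center this ball, rescale lengths by $R$ and normalize $\psi$. It is bounded in $H^1$, so by the Sobolev inequality its $L^2$ norm outside the ball tends to zero. By Rellich's theorem every subsequence has an $L^2$ limit point. That limit is supported in the unit ball and has Rayleigh quotient at most $j_1^2$, so it is the ground state. The limiting energy profile is therefore
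\beq\label{profile}
\eps(x)\propto\frac{J_{3/2}(j_1|x|/R)^2}{|x|^3},\qquad|x|<R .
\eeq

\paragraph{Small boxes.}
Suppose that $\Omega$ omits a fraction $\vartheta$ of the torus, and let $\bar\psi$ be the mean of a trial function. The Cauchy-Schwarz and Poincar\'e inequalities give
\beq
\vartheta\int\psi^2\le\int(\psi-\bar\psi)^2\le\left(\frac L{2\pi}\right)^2\int(\nabla\psi)^2 .
\eeq
The cost of $\Omega$ is then at least $bV+\vartheta\,(4\pi^2KE/L^2-bV)$. Hence
\beq\label{unif}
\cM=bV\qquad{\rm for}\qquad\beta_H^3E\ge2\,bL^7 .
\eeq
This is the result (\ref{KS}) of \cite{ks}. Conversely, a slab of width $2L/3$ costs $9\pi^2KE/4L^2+\frac23bV$, so
\beq\label{slab}
\cM<bV\qquad{\rm for}\qquad\beta_H^3E<\frac{32}{27}\,bL^7 .
\eeq

The uniform horizon therefore takes over when $\beta_H^3E/bL^7$ is between $32/27$ and $2$. This energy exceeds the threshold (\ref{spinodal}) by a factor of order $b/a\to\infty$. As the energy is lowered, the uniform state loses dominance while it is still locally stable, so the transition is of first order. We have not determined the optimal shapes for $R\sim L$.

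\subsection{Corrections and Consequences}

We now check that the terms omitted from (\ref{functional}) are small for the ball. These are estimates within the effective theory, and are not part of the proposition.

The interior density is of order $bR^2/K$, which diverges with $E$. The string coupling at the horizon and the gradients therefore both go to zero. At a distance $d$ from the edge, (\ref{profile}) gives $\eps\sim bd^2/K$. The loop and derivative expansions thus fail only in a layer whose thickness is independent of $E$, up to logarithms. By the second assumption this layer changes $\Delta$ by $O(R^4)$ times logarithms, while $\Delta\sim bR^5$. Higher derivative terms in the interior are no larger. Fluctuations contribute a volume term, which is already included in $W$, and terms that grow at most like the area.

The cutoff on the throat needs a comment, because at fixed $E$ and $z_c\to\infty$ the gas would absorb all the energy \cite{bfr}. We count the gas as part of the cold phase. Its heat capacity is of order $Vz_c$, and $T-T_H\sim\Delta/E$. It therefore changes $\Delta$ by a relative amount $Vz_c\Delta/E^2=O(z_c\Lambda/\eps_*)$. The wall itself changes the classical action by a fraction $e^{-2(z_c-z_0)/\ell}$. Both effects are negligible if $z_c$ is a large multiple of $\ell\log E$. Our result holds when the cutoff is removed in this way, or when the gas is subtracted as in \cite{ks}.

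We can now read off the thermodynamics. At fixed $N$ the logarithm in $b$ eventually dominates. With the value (\ref{ainf}) of $a$,
\beq\label{numbers}
\Delta\simeq0.394\,(\beta_HE)^{5/7}(\log\beta_HE)^{2/7},\qquad
R\simeq0.954\,\beta_H\left(\frac{\beta_HE}{\log\beta_HE}\right)^{1/7}.
\eeq
For type IIA at large $N$ this regime begins only at $\log\beta_HE\sim N^3$. Below it $b\simeq\beta_HP_0$, and (\ref{main}) is a pure power law in classical supergravity.

The temperature is the Lagrange multiplier for the energy. Inside the ball the saddle point equation is $-K\nabla^2\chi\simeq(\beta_H-\beta)\chi$, so
\beq\label{temp}
\frac{T-T_H}{T_H}\simeq\frac{j_1^2\,\ell^2}{2R^2}.
\eeq

In the thermodynamic limit, $E=\bar\eps V$, the ball has radius $R\sim V^{1/7}$ up to logarithms. It fills a vanishing fraction of the box, and $\Delta/V\to0$. Hence
\beq
\lim_{V\to\infty}S/V=s_0+\beta_H\bar\eps\qquad\mbox{for every }\bar\eps>0 .
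\eeq
The equilibrium temperature never exceeds $T_H$ in this limit. So $T_H$ is a limiting temperature, as proposed in \cite{br,agk}. It is reached at the finite density $\eps_0$, and all further energy goes into the ball. The uniform fivebrane is suppressed by $\exp[-VW(\bar\eps)]$.

It follows that the cold branch of \cite{ho2} is only metastable above $T_H$. The ball at temperature (\ref{temp}) is its critical bubble. With $\delta=(T-T_H)/T_H\ll1$, the bubble action is
\beq
I=\Delta-(\beta_H-\beta)E\simeq\omega\,b\,R^5\simeq\frac{8\pi^2}{15}\,\frac{(j_1\ell)^5}{(2\delta)^{5/2}}\left(B+a\log\frac1\delta\right).
\eeq

\subsection{A Random Walk Model}

Finally we return to the proposal of \cite{br}. The model considered there rewards each self-intersection of a walk by a fixed amount. If $n_x$ is the time spent at site $x$, the weight is $\exp(g\sum_xn_x^2)$. This was evaluated to first order in $g$. Taken at face value it is too attractive (compare \cite{bs}). A walk of length $t$ that stays on two sites has weight at least $e^{gt^2/2}$, so the model has no Hagedorn temperature.

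The functional (\ref{high}) shows what to use instead. Its first term is that of a free walk. Its second corresponds to the weight
\beq\label{walk}
\prod_x(1+n_x)^{-\gamma},
\eeq
where $\gamma$ is $a$ times the volume of a lattice cell. Because the logarithm is concave, this weight also favors self-intersections, but the reward diminishes with each return. On a fixed finite lattice a long walk visits all sites about equally. The weight is then $t^{-\gamma}$ per site, which reproduces (\ref{KS}).

On the infinite lattice the model has been solved. The weight (\ref{walk}) is the average of $\exp(-\sum_x\xi_xn_x)$ over independent Gamma distributed traps $\xi_x$. It belongs to the class treated in Theorem 1.2 of Biskup and K\"onig \cite{bk}, with length scale $(t/\log t)^{1/7}$ in five dimensions. For an open, continuous time walk with diffusion constant $D$, their theorem gives
\beq
-\log\Big\langle\prod_x(1+n_x)^{-\gamma}\Big\rangle=[1+o(1)]\inf_{\Omega\subset\mathbb R^5}\left[Dt\,\lambda(\Omega)+\frac27\,\gamma\log t\;|\Omega|\right].
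\eeq
With $Dt=KE$ this is $\cM_0$, including the coefficient. One local attraction thus reproduces both limits of the fivebrane entropy. We do not claim that (\ref{walk}) is the microscopic theory, only that it has the same leading thermodynamics.

\section{Conclusions}

We computed the entropy of a slowly varying fivebrane horizon. At tree level it is that of a free string with $\hat c=4$ and tension $1/2\pi N\alpha'$. At one loop the gas in the throat adds a logarithmic self-attraction.

Under the assumptions of section 6.1, the known correction $-aV\log E$ gives the entropy of LST only when $E\gtrsim L^7\log L$, which excludes the thermodynamic limit. In larger boxes the correction is $-E^{5/7}(\log E)^{2/7}$, with a coefficient fixed by weakly coupled string theory. The energy then occupies a ball of radius $(E/\log E)^{1/7}$, much smaller than the size $E^{1/2}$ of a free string. This gives a quantitative meaning to the coiled phase proposed in \cite{br}.

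Several things remain to be done. We have not constructed the metric at the edge of the ball, which for type IIA at large $N$ is a problem in classical eleven dimensional supergravity. Its solution would test the second assumption and give the surface correction to (\ref{main}). The cold phase is not under similar control in type IIB or at small $N$. It would also be interesting to derive the attraction (\ref{walk}) from the light cone description of the theory.

\section*{Appendix: The Light Mode and Its Kinetic Term}

We first check that the cigar has no other massless five dimensional fields. The continuous representations are gapped for $N\ge2$. So is any Ramond sector, since $SU(2)_N$ contributes at least $1/4N$ to $L_0-c/24$.

The remaining states are Neveu-Schwarz states built on the discrete series $D_j^+$, with $\frac12<j<\frac{N+1}2$ \cite{spec}. Their $J^3$ eigenvalues obey $m,\bar m\in j+\mathbb Z$ and $m+\bar m=Nw$, where $w$ is the winding. The thermal GSO projection makes the oscillator levels $n_L,n_R$ half-integer for even $w$ and integer for odd $w$. The masses satisfy
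\beq
1+\frac{\alpha'M^2}2\ge\frac{Nw^2}2-\frac{2j(j-1)}N+n_L+n_R,
\eeq
with equality only for $SU(2)$ singlets with $m=\bar m$. Since $2j(j-1)/N<N/2$, a state is massive if $|w|\ge2$, or if $|w|=1$ and it contains oscillators. Two cases are left.
\begin{itemize}
\item If $|w|=1$ and there are no oscillators, then $m,\bar m\ge j$. This forces $w=1$ and $j\le N/2$. The right hand side is at least 1, with equality only at $j=N/2$.
\item If $w=0$, then $2j$ is an integer and $2j$ lowering operators are needed. These cost $n_L+n_R\ge2j-1$. The right hand side is at least $1+2(j-1)(1-j/N)$, which exceeds 1 unless $j=1$.
\end{itemize}
The two massless states make up the complex mode of \cite{ks,agk}. Its modulus determines $\chi$, and a varying phase only adds to the gradient cost.

Next we check (\ref{K}) in supergravity. Let $g_{ab}$ be the cigar metric in (\ref{cigar}), so that $\nabla_a\nabla_b\phi=-g_{ab}/(\ell^2\cosh^2r)$. Combine a shift $\delta\phi_0$ with the diffeomorphism $\xi_a=-\ell^2\delta\phi_0\nabla_a\phi$. The result is
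\beq
\delta g_{ab}=\frac{2\,\delta\phi_0}{\cosh^2r}\,g_{ab},\qquad\delta\phi=\frac{\delta\phi_0}{\cosh^2r}.
\eeq
This variation leaves $\sqrt g\,e^{-2\phi}$ fixed and obeys $\nabla^a(e^{-2\phi}\delta g_{ab})=0$. When $\delta\phi_0$ depends on $x$, it therefore does not mix with the other components of the metric. The terms of the action with $x$ derivatives reduce to
\beq
I=\frac{{\rm Vol}(S^3)}{16\pi G}\int d^5x\,dr\,d\tau\,\sqrt g\,e^{-2\phi}\;\frac14\,g^{ac}g^{bd}\,\partial_ig_{ab}\,\partial_ig_{cd}.
\eeq
Write ${\cal N}={\rm Vol}(S^3)e^{-2\phi_0}/16\pi G$. Then
\beq
I=\int d^5x\;2\pi\ell^2{\cal N}\,(\nabla\phi_0)^2\int_0^\infty dr\,\frac{2\sinh r}{\cosh^3r}=\int d^5x\;2\pi\ell^2{\cal N}\,(\nabla\phi_0)^2 .
\eeq
The horizon entropy density is $4\pi{\cal N}=\beta_H\eps$, so ${\cal N}=\ell\eps/2$. Since $\eps(\nabla\phi_0)^2=(\nabla\chi)^2$, we find $K=\pi\ell^3$, in agreement with the tilted cigar.

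\end{document}
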